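# Localization of a continuously monitored quantum particle and the measurement-induced transition on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum particle hopping on $\mathbb Z^d$ while the occupation of every site is measured continuously with strength $\gamma$. Jin and Martin predicted that its wave function undergoes a transition from a delocalized to a localized phase in every dimension $d\ge2$. We prove that both phases exist for $d\ge3$, and we disprove the prediction for $d=2$. If $d\le2$ and $\gamma>0$, or if $\gamma>4d$, the recentred wave function converges in law to an exponentially localized packet that does not depend on the initial state. If $d\ge3$ and $\gamma$ is small, it spreads diffusively. On a torus of side $N$, the stationary inverse participation ratio has a positive limit in the first case and is of order $N^{-d}$ in the second. The localization proof adapts the translation-invariant compactification and fixed point method that Bröker and Mukherjee used for the stochastic heat equation.

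## 1. Introduction and the main results.

### 1.1 Motivation.

Let $(\delta_x)$ be the standard basis of $\ell^2=\ell^2(\mathbb Z^d)$, let $n_x$ be the projection on $\delta_x$, and let $(H\psi)(x)=-\sum_{|v|=1}\psi(x+v)$. Throughout, $|x|$ is the $\ell^1$-norm on $\mathbb Z^d$, $\|\cdot\|$ is the norm of $\ell^2$, and $\tau_x\psi=\psi(x+\cdot)$. If every $n_x$ is measured with strength $\gamma>0$, the state conditioned on the outcomes is a unit vector solving the *stochastic Schrödinger equation*
$$
d\psi_t=-iH\psi_t\,dt-\frac\gamma2\sum_x\big(n_x-|\psi_t(x)|^2\big)^2\psi_t\,dt+\sqrt\gamma\sum_x\big(n_x-|\psi_t(x)|^2\big)\psi_t\,dW_t(x),\tag{1.1}
$$
where the $W(x)$ are independent Brownian motions. Hopping spreads the wave function and measurement contracts it. The averaged state is diffusive for every $\gamma$, so the outcome of this competition shows only in nonlinear quantities such as the *inverse participation ratio*
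$$I(\psi)=\sum_x|\psi(x)|^4 .$$

Sharp changes in such quantities as $\gamma$ varies are called *measurement-induced phase transitions* ([LCF18, SRN19]). Jin and Martin [JM24] studied (1.1) on a torus of side $N$. They describe a delocalized phase, where $I$ is of order $N^{-d}$, and a localized phase, where $I$ is of order one. From simulations and a one-loop renormalization computation they concluded that both phases occur whenever $d\ge2$. They stress that this differs from the classical problem of tracking a random walk in noise, for which see [JM22, KL24].

On the rigorous side, the long-time behavior of quantum trajectories is well understood in finite-dimensional Hilbert spaces ([MK06, BFPP21]), but those results give no control that is uniform in the volume. In infinite dimension, purification is studied in [GV25]. Collapse to a wave packet is known when the noise couples linearly to the position of a free particle, a case which is explicitly solvable ([BDK10]). To our knowledge, neither localization nor delocalization had been proved for (1.1).

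Our starting point is the standard linear form of (1.1) ([BH95]). Under $\mathbf P$, let $B=(B(x))_x$ be independent Brownian motions on the canonical space, with filtration $(\mathcal F_t)$. Let $\varphi_t=U_t\psi$ solve
$$
d\varphi_t=\Big(-iH-\frac\gamma2\Big)\varphi_t\,dt+\sqrt\gamma\sum_xn_x\varphi_t\,dB_t(x),\qquad\varphi_0=\psi.\tag{1.2}
$$
For a unit vector $\psi$, the process $Z_t=Z_t^\psi=\|\varphi_t\|^2$ is a positive martingale of mean one. Born's rule says that the measurement record $B$ has the law $\mathbf Q_\psi$ whose density on $\mathcal F_t$ is $Z_t$. Under $\mathbf Q_\psi$, the vector $\psi_t=\varphi_t/\|\varphi_t\|$ solves (1.1) with
$$dW_t(x)=dB_t(x)-2\sqrt\gamma\,|\psi_t(x)|^2dt.$$
We write $\mathbf E$ and $\mathbf E_\psi$ for the expectations under $\mathbf P$ and $\mathbf Q_\psi$.

Equation (1.2) is a stochastic heat equation with imaginary diffusion constant. For the real equation in strong disorder, Bröker and Mukherjee [BM19] showed that the normalized solution is asymptotically purely atomic. They did so by studying its dynamics on a compactification modulo translations. We use this idea to determine the phases of (1.1).

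### 1.2 The results.

We first identify an order parameter.

**Theorem 1.1 (Free energy).** *There is a constant $\Lambda=\Lambda(d,\gamma)\in[0,2\gamma]$ such that, for every unit vector $\psi$,*
$$
\lim_{T\to\infty}\frac1T\log Z_T=\lim_{T\to\infty}\frac{2\gamma}T\int_0^TI(\psi_t)\,dt=\Lambda\qquad\mathbf Q_\psi\text{-a.s.}\tag{1.3}
$$

Given $\psi_t$, sample $X_t$ from $|\psi_t(\cdot)|^2$, and define the recentred wave function
$$\widehat\psi_t=e^{-i\arg\psi_t(X_t)}\,\tau_{X_t}\psi_t .$$

**Theorem 1.2 (Localization).** *Suppose that $\Lambda>0$. There is a random unit vector $\widehat\psi_\infty$ such that, for every initial state, $\widehat\psi_t$ converges in law to $\widehat\psi_\infty$ in the norm topology of $\ell^2$. For some $c>0$, almost surely $|\widehat\psi_\infty(y)|\le e^{-c|y|}$ for all but finitely many $y$.*

In particular, at all large times the mass sits in a single region of stochastically bounded diameter. The next result says when this happens.

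**Theorem 1.3 (The phases).**

*(a) If $d\le2$, then $\Lambda>0$ for every $\gamma>0$.*

*(b) In every dimension, $\Lambda\ge\gamma-4d$.*

*(c) If $d\ge3$, there is $\gamma_0(d)>0$ such that $\Lambda=0$ for $\gamma\le\gamma_0$. For such $\gamma$ and every unit vector $\psi$, we have $\mathbf Q_\psi\ll\mathbf P$ and $\int_0^\infty I(\psi_t)dt<\infty$ $\mathbf Q_\psi$-a.s. Moreover, for bounded continuous $f:\mathbb R^d\to\mathbb R$,*
$$
\sum_xf(x/\sqrt t)\,|\psi_t(x)|^2\longrightarrow\int f\,d\mathcal N\qquad\text{in }\mathbf Q_\psi\text{-probability},\tag{1.4}
$$
*where $\mathcal N$ is the centred Gaussian law with covariance $(4/\gamma)\mathrm{Id}$.*

We finally turn to the setting of [JM24], the torus $(\mathbb Z/N\mathbb Z)^d$. By [BFPP21, Theorem 1.1], equation (1.1) on the torus has a unique invariant law modulo phases, which attracts every initial state, provided two conditions hold.

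- The generator $\mathcal L$ of the averaged dynamics (Section 2.2) has a one-dimensional kernel. This holds because $\mathrm{Re}\,\mathrm{tr}(\rho^*\mathcal L\rho)=0$ forces $\rho$ to be diagonal, and a diagonal matrix commuting with $H$ is scalar.
- Every nonzero projection $\pi$ with $\pi n_x\pi\in\mathbb R\pi$ for all $x$ has rank one. This holds because $\pi n_x\pi$ has rank at most one and is nonzero for some $x$.

Let $\mathcal I_N$ be the mean of $I$ under the invariant law.

**Theorem 1.4 (Finite volume).** *For all $d$ and $\gamma$, we have $\lim_{N\to\infty}\mathcal I_N=\Lambda/(2\gamma)$. If $d\ge3$ and $\gamma\le\gamma_0$, then $N^{-d}\le\mathcal I_N\le CN^{-d}$.*

Thus both phases of [JM24] exist for $d\ge3$, while for $d=2$ the delocalized phase does not exist.

*Remark.* For $d\ge3$ we do not prove that $\{\gamma:\Lambda>0\}$ is a half-line, nor that (1.4) holds whenever $\Lambda=0$. We make no claim about the roughness exponents measured in [JM24].

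### 1.3 Outline of the proofs and comparison of techniques.

*Step 1.* We compactify the unit sphere of $\ell^2$ modulo translations and phases. A limit point is a collection of infinitely separated packets, and the missing mass has turned to dust. The dynamics extends to a Feller semigroup on this space. Its fixed points live on two kinds of states, pure dust and a single packet of full mass. This gives Theorem 1.1 and a variational formula for $\Lambda$.

*Step 2.* Time reversal expresses the profile of $\psi_t$ around $X_t$ through ratios of solutions started from different sites. The exponential growth (1.3) makes these ratios converge, and makes them decay with the distance. This gives Theorem 1.2.

*Step 3.* The constant $\Lambda$ is the rate at which the record becomes distinguishable from pure noise. For $d\le2$ we bound it below by an explicit statistical test. For $d\ge3$ and small $\gamma$ we show that $Z_t$ is bounded in $L^2$.

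**Comparison with earlier approaches.** The compactification is due to Mukherjee and Varadhan [MV16]. Its combination with a fixed point equation was introduced for lattice polymers by Bates and Chatterjee [BC20]. We follow the continuous-time scheme of [BM19]: an Itô decomposition of the free energy, a second moment estimate for the dust, and a zero-one law for the mass.

Two things change here. Born's rule makes the mass of each packet a martingale, which rules out the coexistence of packets. On the other hand, amplitudes interfere, so the concavity argument that compares initial conditions in [BC20, BM19] is not available. We show instead that the initial states satisfying (1.3) form a closed linear subspace.

Exterior products are used in Lemma 4.1 as in [BFPP21]. The quadratic test of Section 5 is modelled on Lacoin's change of measure for two-dimensional polymers [L10]. Section 6 follows the $L^2$ strategy of [IS88, B89]. There the second moment is an exponential moment of a collision time. Here it is an oscillatory four-particle problem, which we treat with a Hardy-type inequality.

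*Organization of the article.* Section 2 introduces the compact space and the basic estimates. Sections 3 and 4 carry out Steps 1 and 2, and Sections 5 and 6 carry out Step 3. Two classical estimates are recalled in the Appendix.

## 2. The space $\widetilde{\mathcal X}$, the propagator and the free energy.

### 2.1 The space $\widetilde{\mathcal X}$ and its metric.

The orbit of $\psi\in\ell^2$ is the set of all vectors $e^{i\theta}\tau_x\psi$. Let $\widetilde{\mathcal X}$ be the set of empty, finite or countable collections $\xi$ of orbits of nonzero vectors $\psi_i$ with $\sum_i\|\psi_i\|^2\le1$. Repetitions are allowed. We represent $\xi$ by a vector in $\ell^2(\mathbb N\times\mathbb Z^d)$, placing each $\psi_i$ on its own copy of $\mathbb Z^d$. Distinct copies are at infinite distance, and $\tau_x\xi$ denotes the restriction of $\xi$ to the copy containing $x$, recentred at $x$.

Let $\mathbb B$ be the closed unit ball of $\ell^2$ with the compact topology of pointwise convergence. For a continuous phase-invariant function $h:\mathbb B\to\mathbb R$ with $h(0)=0$, set
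$$h[\xi]=\sum_x|\xi(x)|^2h(\tau_x\xi).$$
Fix a dense sequence $(h_r)$ in the unit ball of these functions and put
$$\mathbf D(\xi,\xi')=\sum_r2^{-r}\big|h_r[\xi]-h_r[\xi']\big|.$$
The numbers $h[\xi]$ determine a finite measure on the nonzero vectors modulo phases. An orbit occurring $k$ times in $\xi$ has mass $k\|\psi\|^2$ under this measure. Hence $\mathbf D$ is a metric. The choice $h(\psi)=|\psi(0)|^2$ shows that $I(\xi)=\|\xi\|_4^4$ is continuous.

We say that a sequence $\xi_n$ *splits with profiles* $\xi=(\psi_i)$ if, in $\ell^2$,
$$
\xi_n=\sum_{i\le k_n}\alpha_{n,i}(\cdot-a_{n,i})+\beta_n+o(1),\tag{2.1}
$$
where $(\alpha_{n,i})_{i\le k_n}\to(\psi_i)_i$ in $\ell^2(\mathbb N\times\mathbb Z^d)$, $\|\beta_n\|_\infty\to0$, and the supports of the $k_n+1$ summands are at mutual distance at least $R_n\to\infty$.

**Lemma 2.1.** *Every sequence has a subsequence that splits. If $\xi_n$ splits with profiles $\xi$, then $\mathbf D(\xi_n,\xi)\to0$. In particular, $\widetilde{\mathcal X}$ is compact.*

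*Proof.* List sites $x_{n,1},x_{n,2},\dots$ in decreasing order of $|\xi_n|$, so that $|\xi_n(x_{n,j})|^2\le1/j$. Pass to a subsequence along which each $\tau_{x_{n,j}}\xi_n$ converges pointwise, and each pair $x_{n,j},x_{n,l}$ has either an eventually constant difference or a diverging distance. Keep one index from each class of indices at bounded distance, discarding the classes whose limit is zero. This gives centres $a_{n,i}$ and profiles $\psi_i$. By Fatou's lemma, $\sum_i\|\psi_i\|^2\le1$.

For each $\varepsilon>0$, the sites where $|\xi_n|\ge\varepsilon$ eventually lie within a bounded distance of finitely many centres. Let $k_n$ increase to the number of profiles and let $R_n\to\infty$, both sufficiently slowly. Then (2.1) holds with $\alpha_{n,i}=\psi_i1_{|\cdot|\le R_n}$, and with $\beta_n$ the restriction of $\xi_n$ to the sites farther than $2R_n$ from the first $k_n$ centres.

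Now assume (2.1). The sites outside all the supports carry mass $o(1)$. Uniformly over $x$ in the support of $\beta_n$, we have $\tau_x\xi_n\to0$ in $\mathbb B$, so these sites contribute $o(1)$ to $h[\xi_n]$. On the remaining sites, the weights converge in $\ell^1$ and the recentred vectors converge pointwise. Therefore $h[\xi_n]\to h[\xi]$. ∎

### 2.2 The propagator and its average.

Write $U_{s,t}$ for the propagator of (1.2) from time $s$ to time $t$. Let $\mathsf D_{s,t}$ be multiplication by $\exp\{\sqrt\gamma(B_t(x)-B_s(x))-\gamma(t-s)\}$. Expanding in $H$ gives
$$
U_t=\sum_{k\ge0}(-i)^k\int_{0<t_1<\dots<t_k<t}\mathsf D_{t_k,t}H\cdots H\,\mathsf D_{0,t_1}\,dt_1\cdots dt_k .
$$
The factors $\mathsf D$ are independent, their entries have $L^p$-norm $e^{(p/2-1)\gamma(t-s)}$, and $H$ has norm at most $2d$ on $\ell^p$. So for $p\ge1$,
$$
\big(\mathbf E\|U_t\psi\|_p^p\big)^{1/p}\le e^{2dt+(p/2-1)\gamma t}\|\psi\|_p.\tag{2.2}
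$$
Let $U_t^R$ be the sum of the terms with $k<R$. Then $U_t^R\psi$ is supported on the sites at distance less than $R$ from the support of $\psi$, and it depends only on the noise at those sites. Also,
$$
\big(\mathbf E\|(U_t-U_t^R)\psi\|^2\big)^{1/2}\le\sum_{k\ge R}\frac{(2dt)^k}{k!}\|\psi\|\le e^{6dt-R}\|\psi\|.\tag{2.3}
$$
Since $H$ is a symmetric matrix, reversing time in the series shows that
$$
\text{the matrix }U_t\text{ has the same law as its transpose.}\tag{2.4}
$$

By Itô's formula, $\mathbf E|U_t\psi\rangle\langle U_t\psi|=e^{t\mathcal L}|\psi\rangle\langle\psi|$, where
$$\mathcal L\rho=-i[H,\rho]-\gamma\rho+\gamma\,\mathrm{diag}\,\rho .$$
With $\rho_t=e^{t\mathcal L}\rho$, Duhamel's formula reads
$$
\rho_t=e^{-\gamma t}e^{-itH}\rho\,e^{itH}+\int_0^t\gamma e^{-\gamma b}\,e^{-ibH}(\mathrm{diag}\,\rho_{t-b})\,e^{ibH}\,db.\tag{2.5}
$$
In words, the averaged particle moves freely and has its position measured exactly at the times of a Poisson process of rate $\gamma$.

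A free flight of duration $b$ has displacement law $g_b^2$, where
$$g_b(x)=|e^{-ibH}\delta_0(x)|=\prod_k|J_{x_k}(2b)|$$
and the $J_n$ are Bessel functions. This law is symmetric with covariance $2b^2\mathrm{Id}$. By the central limit theorem for renewal-reward processes, for any density matrix $\rho$ the law $\rho_t(x,x)$, rescaled by $\sqrt t$, converges to $\mathcal N$. Taking $\gamma=0$ in (2.3) gives
$$
g_b(x)\le e^{6db-|x|},\qquad\|g_b\|_1\le C(1+b)^d.\tag{2.6}
$$

### 2.3 The free energy.

Itô's formula gives $d\|\varphi_t\|^2=2\sqrt\gamma\sum_x|\varphi_t(x)|^2dB_t(x)$. Hence
$$
\mathbf E\big(\|U_t\psi\|^2-\|\psi\|^2\big)^2=4\gamma\int_0^t\mathbf E\|U_s\psi\|_4^4\,ds,\tag{2.7}
$$
and, for a unit vector $\psi$,
$$
\log Z_T=2\sqrt\gamma\int_0^T\sum_x|\psi_t(x)|^2dW_t(x)+2\gamma\int_0^TI(\psi_t)\,dt.\tag{2.8}
$$
The first term is a $\mathbf Q_\psi$-martingale with bracket $4\gamma\int_0^TI(\psi_t)dt\le4\gamma T$, so it is almost surely $o(T)$. The two limits in (1.3) therefore agree as soon as one of them exists. Statements (2.2)–(2.5), (2.7) and (2.8) also hold on the torus.

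## 3. Dynamics on $\widetilde{\mathcal X}$.

### 3.1 Continuity of the transition semigroup.

Let $U_t$ act on $\xi\in\widetilde{\mathcal X}$ with independent noises on the different copies of $\mathbb Z^d$. Define
$$
Z_t(\xi)=\|U_t\xi\|^2+1-\|\xi\|^2,\qquad\xi^{(t)}=\frac{U_t\xi}{\sqrt{Z_t(\xi)}},\qquad\Pi_tF(\xi)=\mathbf E\big[Z_t(\xi)F(\xi^{(t)})\big].
$$
We have $Z_{t+s}(\xi)=Z_t(\xi)Z'_s(\xi^{(t)})$, where $Z'$ uses the noise after time $t$. So $(\Pi_t)$ is a Markov semigroup. On single orbits of unit vectors it describes the orbit of $\psi_t$ under $\mathbf Q_\psi$.

**Theorem 3.1.** *If $F$ is continuous on $\widetilde{\mathcal X}$, so is $\Pi_tF$.*

*Proof.* Let $\xi_n\to\xi$. It suffices to prove convergence along a subsequence, so by Lemma 2.1 we may assume (2.1), with profiles representing $\xi$. The $R_n/3$-neighbourhoods of the supports of the summands are disjoint. We may therefore couple the noises so that the noise near the $i$-th summand is a translate of the noise acting on $\psi_i$.

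Write $U'=U_t^{R_n/3}$. By (2.3), in $L^2(\mathbf P;\ell^2)$,
$$
U_t\xi_n=\sum_{i\le k_n}(U'\alpha_{n,i})(\cdot-a_{n,i})+U'\beta_n+o(1),\qquad(U'\alpha_{n,i})_i\to U_t\xi .
$$
The new summands have supports at mutual distance at least $R_n/3$.

By (2.2), $\sup_{s\le t}\mathbf E\|U_s\beta_n\|_4^4\le C_t\|\beta_n\|_\infty^2\to0$. With (2.3) and (2.7), this gives $\|U'\beta_n\|_\infty\to0$ and $\|U'\beta_n\|^2-\|\beta_n\|^2\to0$ in probability.

Along a further subsequence all these limits hold almost surely. Then $Z_t(\xi_n)\to Z_t(\xi)>0$, and $\xi_n^{(t)}$ splits with profiles $\xi^{(t)}$. The weights have mean one, so they converge in $L^1$ by Scheffé's lemma. Lemma 2.1 now gives $\Pi_tF(\xi_n)\to\Pi_tF(\xi)$. ∎

Let $\mathfrak m$ be the set of probability measures on $\widetilde{\mathcal X}$ fixed by every $\Pi_t$. It is convex and contains the point mass at the empty collection $\emptyset$. By Theorem 3.1 it is compact.

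**Lemma 3.2.** *Every $\vartheta\in\mathfrak m$ is carried by $\emptyset$ and the single orbits of unit vectors.*

*Proof.* Let $m_i=\|\psi_i\|^2$ and $S(\xi)=\sum_im_i^2$. The function $S$ is bounded and is an increasing limit of functionals $h[\xi]$, so it is Borel.

Under the measure $Z_t(\xi)d\mathbf P$, the mass $\|U_t\psi_i\|^2/Z_t(\xi)$ has mean $m_i$. Suppose $0<m_i<1$. Then this mass has the form $V/(V+V')$, where $V=\|U_t\psi_i\|^2$ is nonconstant by (2.7), and $V'>0$ is independent of $V$. So it has positive variance.

Consequently $\Pi_tS\ge S$, with strict inequality unless every $m_i$ equals one. Since $\int(\Pi_tS-S)d\vartheta=0$, the lemma follows. ∎

### 3.2 The variational formula.

Theorem 1.1 is contained in the following statement.

**Theorem 3.3.** *The limits (1.3) hold for every unit vector, with*
$$\Lambda=2\gamma\max_{\vartheta\in\mathfrak m}\int I\,d\vartheta .$$

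*Proof.* Define $\Lambda$ by this formula.

**Step 1: Upper bound.** By compactness and Theorem 3.1, the time-averaged laws over $[0,T]$, started from arbitrary points $\xi_T$, have all their limit points in $\mathfrak m$. Hence
$$
\limsup_{T\to\infty}\ \sup_\xi\frac{2\gamma}T\int_0^T\Pi_tI(\xi)\,dt\le\Lambda.\tag{3.1}
$$
Apply the law of large numbers for bounded martingale differences to the integrals of $I(\psi_t)$ over successive blocks of length $T$, and then let $T\to\infty$. This shows that the upper limit in (1.3) is almost surely at most $\Lambda$. We may therefore assume $\Lambda>0$.

**Step 2: One initial state.** Call a unit vector *good* if (1.3) holds for it. Choose an extreme point $\vartheta$ of the set of maximizers. It is extreme in $\mathfrak m$, hence ergodic. It is not the point mass at $\emptyset$, so by Lemma 3.2 it is carried by single orbits of unit vectors. By Birkhoff's theorem, a good vector exists.

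**Step 3: The multiples of good vectors form a closed subspace $\mathcal G$.** Extend the notation by $\mathbf Q_{c\psi}=|c|^2\mathbf Q_\psi$. For $A\in\mathcal F_t$, the map
$$
\psi\mapsto\mathbf Q_\psi(A)^{1/2}=\mathbf E\big[1_A\|U_t\psi\|^2\big]^{1/2}\tag{3.2}
$$
is a seminorm bounded by $\|\psi\|$. By approximation, $\psi\mapsto\mathbf Q_\psi(A)^{1/2}$ is such a seminorm for every event $A$.

Let $(\psi^k)_{k\ge1}$ be dense in the set of good vectors. Put $\bar{\mathbf Q}=\sum_k2^{-k}\mathbf Q_{\psi^k}$ and $\bar Z_t=\sum_k2^{-k}Z_t^{\psi^k}$. If $\psi$ is a unit vector in the closed span of the $\psi^k$, the seminorm property gives $\mathbf Q_\psi\ll\bar{\mathbf Q}$. Then $Z_t^\psi/\bar Z_t$ converges to $d\mathbf Q_\psi/d\bar{\mathbf Q}$, which is positive and finite $\mathbf Q_\psi$-a.s.

Taking $\psi=\psi^k$ for each $k$ shows that $t^{-1}\log\bar Z_t\to\Lambda$ holds $\bar{\mathbf Q}$-a.s. Taking a general $\psi$ in the closed span then shows that $\psi$ is good.

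**Step 4: $\mathcal G=\ell^2$.** If $\psi$ is good, then by the Markov property the state $\psi_t$ at time $t=1$ is almost surely good. So $\rho_1=e^{\mathcal L}|\psi\rangle\langle\psi|$ satisfies $\langle\chi,\rho_1\chi\rangle=0$ for every $\chi\perp\mathcal G$. The integrand in (2.5) is a nonnegative operator and is continuous in $b$. Evaluating it at $b=0$ gives $\sum_x\rho_1(x,x)|\chi(x)|^2=0$. Thus $\delta_x\in\mathcal G$ for some $x$. As $\mathcal G$ is translation invariant, it is all of $\ell^2$. ∎

## 4. The localized phase.

Write $\varphi^y_t=U_t\delta_y$, $Z_t=\|\varphi_t^0\|^2$ and $\mathbf Q=\mathbf Q_{\delta_0}$. Define
$$
c_t(y)=\frac{\langle\varphi_t^0,\varphi_t^y\rangle}{Z_t},\qquad\Delta_t(y)=\frac{\|\varphi_t^y-c_t(y)\varphi^0_t\|}{\sqrt{Z_t}}.
$$
The numerator of $c_t(y)$ is a $\mathbf P$-martingale, by polarization. So $c_t(y)$ is a $\mathbf Q$-martingale, and by Cauchy–Schwarz its second moment is at most one. Let $c_\infty(y)$ be its limit.

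**Lemma 4.1.** *If $\Lambda>0$, then $\Delta_t(y)\to0$ $\mathbf Q$-a.s.*

*Proof.* Let $y\ne0$ and $\Phi_t=(\varphi_t^0\otimes\varphi_t^y-\varphi_t^y\otimes\varphi_t^0)/\sqrt2$, so that $\|\Phi_t\|=Z_t\Delta_t(y)$. The operators $n_x\otimes n_x$ vanish on antisymmetric tensors. Itô's formula therefore gives
$$d\|\Phi_t\|^2=2\sqrt\gamma\,\|\Phi_t\|^2\sum_x\pi_t(x)\,dB_t(x),$$
where $\pi_t$ is the diagonal of the projection on the span of $\varphi_t^0$ and $\varphi_t^y$. We have $\pi_t(x)\ge|\psi_t(x)|^2$ and $\sum_x\pi_t(x)^2\le2$.

Solving this equation gives $\|\Phi_t\|=\mathcal E_t\exp\{-\frac\gamma2\int_0^t\sum_x\pi_s(x)^2ds\}$, where $\mathcal E$ is a positive $\mathbf P$-martingale. Hence
$$\Delta_t(y)\le\frac{\mathcal E_t}{Z_t}\exp\Big\{-\frac\gamma2\int_0^tI(\psi_s)ds\Big\}.$$
The prefactor is a positive $\mathbf Q$-martingale, so it converges. The exponential tends to zero by Theorem 1.1. ∎

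### 4.1 Proof of Theorem 1.2.

Assume first that the initial state $\psi$ has finite support. Constants may depend on $\psi$.

**Step 1: Time reversal.** Define a bounded operator by $(K\chi)(x)=\sum_z\psi(x+z)\chi(z)$. By translation invariance and (2.4), for each $x$ the family $(U_t\psi(x+y))_y$ has the same $\mathbf P$-law as $(K\varphi_t^y(x))_y$.

Let $\mathbf Q^t$ be the law of a pair $(B,Y)$ with density $|K\varphi_t^0(Y)|^2$ with respect to $\mathbf P$ times counting measure. Then $\psi_t(X_t+\cdot)/\psi_t(X_t)$ under $\mathbf Q_\psi$ has the same law as
$$r_t(y)=\frac{K\varphi_t^y(Y)}{K\varphi_t^0(Y)},\qquad y\in\mathbb Z^d,$$
under $\mathbf Q^t$. In particular, $\widehat\psi_t$ has the law of $r_t/\|r_t\|$.

The operator $K^*K$ is a convolution with diagonal entries one, and it commutes with $H$. By (2.5),
$$\mathbf E\|KU_u\chi\|^2=e^{-\gamma u}\|K\chi\|^2+(1-e^{-\gamma u})\|\chi\|^2 .$$
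This has two consequences for $s\le t$. First, the density of $\mathbf Q^t$ with respect to $\mathbf Q$ on $\mathcal F_s$ is at most $C$, and it tends to one uniformly as $t-s\to\infty$. Second, if the event $A$ and the vector $\chi$ are $\mathcal F_s$-measurable, then
$$
\int_A\frac{|KU_{s,t}\chi(Y)|^2}{|K\varphi^0_t(Y)|^2}\,d\mathbf Q^t\le C\,\mathbf E\big[1_A\|\chi\|^2\big].\tag{4.1}
$$

**Step 2: Finite-dimensional convergence.** Apply (4.1) with $\chi=\varphi_s^y-c_s(y)\varphi_s^0$ and $A=\{\Delta_s(y)\le\varepsilon^2\}$. Markov's inequality gives
$$
\mathbf Q^t\big(|r_t(y)-c_s(y)|>\varepsilon\big)\le C\,\mathbf Q\big(\Delta_s(y)>\varepsilon^2\big)+C\varepsilon^2.\tag{4.2}
$$
Let $t\to\infty$, then $s\to\infty$, then $\varepsilon\to0$. By Lemma 4.1, the finite-dimensional laws of $r_t$ converge to those of $c_\infty$ under $\mathbf Q$.

**Step 3: Uniform decay.** For $y\ne0$, put
$$\ell=\frac{|y|}{2d},\qquad s=\frac{\ell}{12d},\qquad A_y=\big\{\|U_s^\ell\delta_0\|^2\ge e^{\Lambda s/2}\big\}.$$
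By (2.3), replacing $U_s$ by $U_s^\ell$ on a unit vector causes a mean square error of at most $e^{-\ell}$.

On the event $A_y^c\cap\{Z_s\ge4e^{\Lambda s/2}\}$ we have $Z_s\le4\|(U_s-U_s^\ell)\delta_0\|^2$. This event therefore has $\mathbf Q$-probability at most $4e^{-\ell}$. By Theorem 1.1 and the Borel–Cantelli lemma,
$$
\lim_{M\to\infty}\mathbf Q\Big(\bigcup_{|y|>M}A_y^c\Big)=0.\tag{4.3}
$$

Suppose $s\le t$. The vectors $U^\ell_s\delta_0$ and $U_s^\ell\delta_y$ use the noise on disjoint sets, so they are independent under $\mathbf P$. Also, $\mathbf P(A_y)\le4e^{-\Lambda s/2}$. Taking $\chi=\varphi_s^y$ in (4.1), we obtain
$$
\int_{A_y}|r_t(y)|^2d\mathbf Q^t\le C\big(e^{-\Lambda s/2}+e^{-\ell}\big)\le Ce^{-4c|y|},\tag{4.4}
$$
where $4c=\min\{\Lambda/(48d^2),\,1/(2d)\}$.

Suppose $s>t$. Then (2.3) gives directly
$$
\mathbf Q^t\big(|Y|>|y|/2\big)+\int_{\{|Y|\le|y|/2\}}|r_t(y)|^2d\mathbf Q^t\le Ce^{12dt-|y|}\le Ce^{-4c|y|}.
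$$
Markov's inequality, a sum over $y$, and (4.3) now yield
$$
\lim_{M\to\infty}\ \sup_t\ \mathbf Q^t\big(|r_t(y)|>e^{-c|y|}\text{ for some }|y|>M\big)=0.\tag{4.5}
$$
Together with Step 2, this shows that $r_t$ converges in law to $c_\infty$ in $\ell^2$. It also shows that almost surely $|c_\infty(y)|\le e^{-c|y|}$ for all large $|y|$. Since $c_\infty(0)=1$, the theorem holds with $\widehat\psi_\infty=c_\infty/\|c_\infty\|$.

**Step 4: General initial states.** For $F$ bounded and Lipschitz on the unit sphere, let
$$G_F(\varphi)=\sum_x|\varphi(x)|^2F\big(e^{-i\arg\varphi(x)}\tau_x\varphi/\|\varphi\|\big),$$
so that $\mathbf E_\psi F(\widehat\psi_t)=\mathbf E\,G_F(U_t\psi)$. When $\varphi$ is replaced by $\varphi'$, the phase at $x$ moves by at most $2|\varphi(x)-\varphi'(x)|/|\varphi(x)|$, and the normalized vector moves by at most $2\|\varphi-\varphi'\|/\|\varphi\|$. By Cauchy–Schwarz,
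$$
|G_F(\varphi)-G_F(\varphi')|\le C_F\big(\|\varphi\|+\|\varphi'\|\big)\|\varphi-\varphi'\|.\tag{4.6}
$$
So $\mathbf E_\psi F(\widehat\psi_t)$ is Lipschitz in $\psi$, uniformly in $t$. The convergence extends to all unit vectors by density. ∎

### 4.2 Proof of the limit in Theorem 1.4.

Identify the torus with a cube centred at the origin of $\mathbb Z^d$.

Suppose $\Lambda>0$, and run the preceding proof on the torus with $\psi=\delta_0$. Estimates (4.1), (4.2) and (4.4) hold with constants independent of $N$. For fixed $s$, (2.3) shows that the finite-dimensional laws of $(c_s(y),\Delta_s(y))_y$ converge, as $N\to\infty$, to their counterparts on $\mathbb Z^d$.

For $y$ in the cube, the events $A_y$ depend only on the noise at distance less than $N/4$ from the origin, up to time $N/(48d)$. By (2.3), the Born laws of this noise on the torus and on $\mathbb Z^d$ differ by at most $Ce^{-N/8}$ in total variation. So (4.3) and (4.5) hold on the torus when we let $t\to\infty$, then $N\to\infty$, then $M\to\infty$.

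It follows that $\widehat\psi_t$ converges in law to $\widehat\psi_\infty$ as $t\to\infty$ and then $N\to\infty$. Hence $\mathcal I_N$ converges to the mean of $I(\widehat\psi_\infty)$. By Theorems 1.1 and 1.2, this mean is $\Lambda/(2\gamma)$.

Suppose $\Lambda=0$, and fix $T$. Every unit vector on the torus has a translate with mass at most $CN^{-1/2}$ within distance $\sqrt N$ of the boundary of the cube. By (2.3), its evolutions on the torus and on $\mathbb Z^d$ up to time $T$ can be coupled with an $L^2$ error that tends to zero, uniformly in the vector. Apply (4.6) with $F=I$ and integrate against the invariant law. This gives
$$\limsup_{N\to\infty}\mathcal I_N\le\sup_\xi\frac1T\int_0^T\Pi_tI(\xi)\,dt .$$
By (3.1), the right-hand side tends to zero as $T\to\infty$. ∎

## 5. Positivity of the free energy.

We start from $\delta_0$. By (2.8), Theorem 1.1 and bounded convergence,
$$
\Lambda=\lim_{t\to\infty}t^{-1}\mathbf E[Z_t\log Z_t].\tag{5.1}
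$$

**Proof of Theorem 1.3(b).** By (2.2) with $p=1$, we have $\mathbf EZ_t^{1/2}\le\mathbf E\|U_t\delta_0\|_1\le e^{(2d-\gamma/2)t}$. Jensen's inequality under $\mathbf Q$ gives
$$\mathbf E[Z_t\log Z_t]\ge-2\log\mathbf EZ_t^{1/2}\ge(\gamma-4d)t.\qquad∎$$

**Proof of Theorem 1.3(a).** Constants here depend on $\gamma$.

**Step 1: A hidden classical path.** We discard part of the record. Write $B=(B'+B'')/\sqrt2$, where $B'$ and $B''$ are independent copies of $B$ under $\mathbf P$. The operator $\varrho_t=\mathbf E\big[|\varphi_t\rangle\langle\varphi_t|\,\big|\,B'\big]$ solves the linear equation
$$
d\varrho_t=\mathcal L\varrho_t\,dt+\sqrt{\gamma/2}\sum_x(n_x\varrho_t+\varrho_tn_x)\,dB'_t(x).\tag{5.2}
$$
Let $\mathbf Q'$ be the law of $B'$ with density $\mathrm{tr}\,\varrho_t$ up to time $t$. By Jensen's inequality, its relative entropy up to time $t$ is at most $\mathbf E[Z_t\log Z_t]$.

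Let $\mathcal L'$ and $U'$ be the generator and propagator for strength $\gamma/2$ and noise $B'$. Since $\mathcal L=\mathcal L'+\frac\gamma2(\mathrm{diag}-\mathrm{Id})$, variation of constants in (5.2) gives
$$
\varrho_t=e^{-\gamma t/2}|U_t'\delta_0\rangle\langle U_t'\delta_0|+\frac\gamma2\int_0^te^{-\gamma(t-s)/2}\sum_x\varrho_s(x,x)\,|U'_{s,t}\delta_x\rangle\langle U'_{s,t}\delta_x|\,ds .
$$
Iterating this identity shows that $\mathbf Q'$ is the law of the record in the following process. The particle is monitored with strength $\gamma/2$. In addition, at the times of a Poisson process of rate $\gamma/2$, its position is measured exactly and it restarts from the measured site. Let $S_t$ be the last measured site, with $S_0=0$, and write $\mathbf E'$ for expectation in this process.

Fix a time $t_0$, and let $a$ be the time elapsed at $t_0$ since the last restart (counting time $0$ as a restart). By the Markov property and linearity, the record after $t_0$, seen from $S_{t_0}$, has the density obtained by starting (5.2) from
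$$\sigma=\mathbf E'\big[e^{a\mathcal L'}|\delta_0\rangle\langle\delta_0|\big].$$
Put $\sigma_s=e^{s\mathcal L}\sigma$. By (2.5), $\sigma_s$ is produced by free flights interrupted at rate at least $\gamma/2$. In particular, it is a mixture of projections on vectors $e^{-ibH}\delta_z$, where $b$ has an exponential tail. The covariance of $g_b^2$ and (2.6) give, uniformly in $t_0$,
$$
\sum_x|x|^2\sigma_s(x,x)\le C(1+s),\qquad\sum_{x,z}|\sigma_s(x,z)|\le C.\tag{5.3}
$$
Given the restart times, the steps of $S$ are independent and symmetric, with variance at most $C$ times their duration. Therefore
$$
\mathbf E'|S_{t_0+s}-S_{t_0}|^2\le C(1+s).\tag{5.4}
$$

**Step 2: A quadratic test.** Start (5.2) from $\sigma$. Applying Duhamel's formula twice shows that the second Wiener chaos kernel of the density, at points $(s,x)$ and $(s+u,y)$, is
$$k(s,x;u,y)=\gamma\,\big(e^{u\mathcal L}(n_x\sigma_s+\sigma_sn_x)\big)(y,y).$$
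Its sum over all $y$ is $2\gamma\sigma_s(x,x)$.

Let $u\ge1$, and let $P$ be the projection on $\{y:|y-x|>L\sqrt u\}$. By the inequalities of Cauchy–Schwarz and Chebyshev,
$$\big|\mathrm{tr}\big(Pe^{u\mathcal L}|\delta_x\rangle\langle\delta_z|\big)\big|\le\big(\mathbf E\|PU_u\delta_x\|^2\big)^{1/2}\le C/L .$$
By (5.3) we can therefore fix $L$ so large that, for all $j\ge2$, $s\le2^{j+1}$ and $u\ge1$,
$$
\sum_{|x|\le L2^{j/2}}\ \sum_{|y-x|\le L\sqrt u}k(s,x;u,y)\ge\gamma.\tag{5.5}
$$

Let $Y_j$ be the double Wiener integral of $u^{-1}dB'_s(x)\,dB'_{s+u}(y)$ over
$$2^j\le s\le3\cdot2^{j-1},\qquad1\le u\le2^{j-1},\qquad|x|\le L2^{j/2},\qquad|y-x|\le L\sqrt u .$$
By (5.5), its mean under the law started from $\sigma$ is at least $cj2^j$. Under $\mathbf P$, since $d\le2$,
$$\mathbf EY_j^2\le C\,2^j\,2^{jd/2}\int_1^{2^j}u^{d/2-2}du\le Cj4^j .$$

There is a universal $c_0>0$ such that $\mathbf E\exp\{c_0Y/(\mathbf EY^2)^{1/2}\}\le2$ for every nonzero $Y$ in the second chaos ([J97, Chapter 6]). The $Y_j$ use disjoint time intervals, so they are independent under $\mathbf P$. For $T=2^J$, set
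$$\Psi=\sum_{j=2}^{J-1}\Big(\frac{c_0Y_j}{(\mathbf EY_j^2)^{1/2}}-\log2\Big).$$
This is a function of the record on $[0,T]$, and $\mathbf Ee^\Psi\le1$. For large $J$, its mean under the law started from $\sigma$ is at least $cJ^{3/2}-J$.

**Step 3: Summing over paths.** Let $\Psi_{n,x}$ be $\Psi$ evaluated on the record after time $nT$, seen from $x$. Let $w$ be the probability on $\mathbb Z^d$ proportional to $(1+|x|)^{-d-1}$. With $x_0=0$, put
$$\Sigma_m=\sum_{x_1,\dots,x_m}\ \prod_{n=1}^mw(x_n-x_{n-1})\,e^{\Psi_{n,x_n}} .$$
Independence of the time blocks gives $\mathbf E\Sigma_m\le1$. By the entropy inequality, $\mathbf E'\log\Sigma_m$ is at most the relative entropy of $\mathbf Q'$ up to time $(m+1)T$.

Now keep only the term $x_n=S_{nT}$ in $\Sigma_m$. By (5.4), the logarithm of each factor $w$ has mean at least $-CJ$. Hence
$$\mathbf E\big[Z_{(m+1)T}\log Z_{(m+1)T}\big]\ge\mathbf E'\log\Sigma_m\ge m\big(cJ^{3/2}-CJ\big).$$
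Fix $J$ so that the last bracket is positive, and let $m\to\infty$. By (5.1), $\Lambda>0$. ∎

## 6. Weak measurement in $d\ge3$.

Let $G$ be the torus of side $N$, or $G=\mathbb Z^d$, in which case we set $N=\infty$. Let $\varphi_t=U_t\delta_0$. The remaining assertions rest on the following estimate.

**Theorem 6.1.** *Let $d\ge3$. There are $\gamma_0,C_1,N_0$, depending only on $d$, such that for $\gamma\le\gamma_0$, $N_0\le N\le\infty$ and $\lambda>C_1\gamma N^{-d}$,*
$$\int_0^\infty e^{-\lambda t}\,\mathbf E\|\varphi_t\|_4^4\,dt\le\frac1{4\gamma}.$$

### 6.1 The four-particle equation.

Let $\mathbb L=G^4/G$ be the set of configurations of four labelled points modulo translations. Let $\mathfrak c(\mathbf x)$ be the number of pairs $j<k$ with $x_j=x_k$, and let $A=H_1-H_2+H_3-H_4$, where $H_j$ acts on $x_j$. The operator $A$ is self-adjoint on $\ell^2(\mathbb L)$. Define
$$u_t(\mathbf x)=\sum_z\mathbf E\Big[\varphi_t(x_1+z)\,\overline{\varphi_t(x_2+z)}\,\varphi_t(x_3+z)\,\overline{\varphi_t(x_4+z)}\Big].$$
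Itô's formula gives
$$
\partial_tu_t=\big(-iA+\gamma(\mathfrak c-2)\big)u_t,\qquad u_0=1_o,\qquad u_t(o)=\mathbf E\|\varphi_t\|_4^4,\tag{6.1}
$$
where $o$ is the class of $(0,0,0,0)$. The sum over $z$ converges because the same generator is bounded on $\ell^1(G^4)$.

The potential $\mathfrak c-2$ divides $\mathbb L$ into three regions.

- It is negative on $\mathcal D=\{\mathfrak c\le1\}$.
- It vanishes on $\mathcal P=\{\mathfrak c=2\}$, where the points form two pairs.
- It is positive only inside the set $\Theta$ where some three of the points have mutual distances at most $3$.

Growth and damping are both of order $\gamma$, so small $\gamma$ does not by itself make the growth negligible. The following inequality, which does not involve $\gamma$, supplies the missing smallness. We write $\|u\|_E=\|u1_E\|$.

**Proposition 6.2.** *Let $d\ge3$ and $\eta>0$. There is $C_\eta$ such that, for all sufficiently large $N\le\infty$ and all $u\in\ell^2(\mathbb L)$,*
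$$\|u\|_\Theta\le\eta\|u\|_{\mathcal D}+C_\eta\big(\|Au\|+N^{-d/2}\|u\|\big).$$

*Proof.* Fix a large $T$, and let $\omega(r)=(1+|r|)(1+|r|/T)^d$.

**Step 1: Two pairs.** Fix one of the three pairings. Let $f(r)$ be the value of $u$ when the first pair is at $r$ and the second is at $0$.

For $|r|\ge3$ and $|v|=1$, evaluate $Au$ at the configuration where the points of the first pair are at $r$ and $r+v$, and the second pair is at $0$. Two of the resulting terms are $\pm f(r)$ and $\pm f(r+v)$. All the others are, up to sign, values of $u$ on $\mathcal D$, and each such value occurs for boundedly many $(r,v)$. For $|r|\le2$, both $f(r)$ and $f(r+v)$ are values of $u$ on $\Theta$. Therefore
$$\big\|\nabla|f|\big\|\le C\big(\|Au\|+\|u\|_{\mathcal D}+\|u\|_\Theta\big).$$
On the torus, the mean of $|f|$ is at most $N^{-d/2}\|u\|$. Also, $\sum_r\omega(r)^{-2}\le C_T$. Hardy's inequality (Lemma A.2) gives
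$$
\|f/\omega\|\le C\big(\|Au\|+\|u\|_{\mathcal D}+\|u\|_\Theta\big)+C_TN^{-d/2}\|u\|,\tag{6.2}
$$
with $C$ independent of $T$.

**Step 2: Dispersion.** The set $\Theta$ is a union of boundedly many sets $\Gamma$ on which three specified points sit at fixed sites $a_1,a_2,a_3$, with $|a_j|\le3$, and the remaining point is free. Put $\mathcal A_T=T^{-1}\int_T^{2T}e^{itA}dt$.

First let $u$ be supported on $\Gamma$. Up to the order of the factors, $u=\sum_z\delta_{a_1+z}\otimes\delta_{a_2+z}\otimes\delta_{a_3+z}\otimes\tau_{-z}h$ with $\|h\|=\|u\|$. The operator $e^{itA}$ is a tensor product of four free propagators, and the one acting on $h$ is unitary. Hence
$$\|1_\Gamma e^{itA}1_\Gamma\|\le\sum_zg_{|t|}(z)^3\le\|g_{|t|}\|_4 ,$$
and consequently
$$
\|1_\Gamma\mathcal A_T\|^2=\|1_\Gamma\mathcal A_T\mathcal A_T^*1_\Gamma\|\le T^{-2}\int_T^{2T}\!\!\int_T^{2T}\|g_{|t-s|}\|_4\,ds\,dt.\tag{6.3}
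$$

Next let $u$ be supported on one pairing. Label the points so that the free point of $\Gamma$ is the fourth and its partner is the third. After reflecting $f$ if necessary, $u=\sum_{v,w}f(v-w)\,\delta_v\otimes\delta_v\otimes\delta_w\otimes\delta_w$. Unitarity in the fourth variable, followed by Cauchy–Schwarz in $v$, gives
$$
\|e^{itA}u\|_\Gamma^2\le\|f/\omega\|^2\sum_{v,w}g_t(v-a_1)^2g_t(v-a_2)^2g_t(w-a_3)^2\,\omega(v-w)^2.\tag{6.4}
$$

On $\mathbb Z^d$, the right-hand side of (6.3) tends to zero as $T\to\infty$, by Lemma A.1. In (6.4) with $t\in[T,2T]$, the terms with $|v|>13dT$ or $|w|>13dT$ have a sum that is exponentially small in $T$, by (2.6). The other terms sum to at most
$$CT^2\|g_t\|_4^4\le CT^{2-d}(\log T)^d ,$$
which tends to zero because $d\ge3$. On the torus the free kernel is periodized. For fixed $T$, the bounds in (6.3) and (6.4) then converge to their values on $\mathbb Z^d$ as $N\to\infty$, again by (2.6).

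**Step 3: Conclusion.** We have $\|u-\mathcal A_Tu\|\le2T\|Au\|$, and $\mathcal P^c\subset\mathcal D\cup\Theta$. Apply (6.3) to $u1_{\mathcal P^c}$, and apply (6.4) and (6.2) to each of the three pairings in $u1_{\mathcal P}$. For $N$ large in terms of $T$, this gives
$$\|u\|_\Theta\le\varepsilon_T\big(\|u\|_{\mathcal D}+\|u\|_\Theta\big)+C_T\big(\|Au\|+N^{-d/2}\|u\|\big),$$
where $\varepsilon_T\to0$. Choose $T$ with $\varepsilon_T\le\frac12\min(1,\eta)$, and absorb the term $\varepsilon_T\|u\|_\Theta$ into the left-hand side. ∎

**Proof of Theorem 6.1.** Write $\mathfrak c-2=V_+-V_-$. Then $1_{\mathcal D}\le V_-\le2\cdot1_{\mathcal D}$ and $0\le V_+\le4\cdot1_\Theta$. The operator
$$\mathcal R_\lambda=1_\Theta(\lambda+\gamma V_-+iA)^{-1}1_\Theta$$
is analytic for $\mathrm{Re}\,\lambda>0$. Take $\eta=1/8$ and $C_1=(8C_\eta)^2$. We claim that for small $\gamma$,
$$
\|\mathcal R_\lambda\|\le\frac1{8\gamma}\qquad\text{for all }\lambda>C_1\gamma N^{-d}.\tag{6.5}
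$$

This is immediate for $\lambda\ge8\gamma$, so let $\lambda<8\gamma$. Let $(\lambda+\gamma V_-+iA)u=\chi$, where $\chi$ is a unit vector supported on $\Theta$, and put $a=\|u\|_\Theta$. Pairing with $u$ and taking real parts gives
$$\lambda\|u\|^2+\gamma\langle u,V_-u\rangle\le a .$$
It follows that
$$\|u\|_{\mathcal D}^2\le\frac a\gamma,\qquad N^{-d}\|u\|^2\le\frac a{C_1\gamma},\qquad\|Au\|\le1+\|(\lambda+\gamma V_-)u\|\le1+\sqrt{10\gamma a}.$$
Insert these bounds in Proposition 6.2 and multiply by $\gamma$. The number $b=\gamma a$ then satisfies
$$b\le\big(\tfrac14+\sqrt{10}\,C_\eta\gamma\big)\sqrt b+C_\eta\gamma .$$
Hence $b\le(\frac14+\sqrt{10}\,C_\eta\gamma)^2+2C_\eta\gamma$. This is at most $1/8$ for small $\gamma$, which proves (6.5).

By (6.1) and the resolvent identity, for large $\lambda$,
$$\int_0^\infty e^{-\lambda t}u_t(o)\,dt=\big\langle1_o,(1-\gamma\mathcal R_\lambda V_+)^{-1}\mathcal R_\lambda1_o\big\rangle .$$
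By (6.5), the right-hand side is analytic near the half-line $\lambda>C_1\gamma N^{-d}$, and it is bounded on that half-line by $1/(4\gamma)$. The Laplace transform of a nonnegative function is singular at its abscissa of convergence (Landau's theorem, [W41, Chapter II, Theorem 5b]). Since $u_t(o)\ge0$, the integral converges, and the identity holds, on the whole half-line. ∎

### 6.2 Final details.

**Proof of the bounds in Theorem 1.4.** The lower bound follows from Cauchy–Schwarz. For $N\ge N_0$, (2.7) and Theorem 6.1 give $\mathbf EZ_t^2\le1+e^{\lambda t}$ whenever $\lambda>C_1\gamma N^{-d}$. By (2.8) and Jensen's inequality,
$$2\gamma\int_0^t\mathbf E_{\delta_0}I(\psi_s)\,ds=\mathbf E[Z_t\log Z_t]\le\log\mathbf EZ_t^2 .$$
Dividing by $t$ and letting $t\to\infty$ gives $\mathcal I_N\le\frac12C_1N^{-d}$. For $N<N_0$, use $\mathcal I_N\le1$. ∎

**Proof of Theorem 1.3(c).** On $\mathbb Z^d$, Theorem 6.1 gives $\int_0^\infty\mathbf E\|U_t\delta_0\|_4^4dt\le1/(4\gamma)$. By (2.7), the martingales $Z^{\delta_x}$ are bounded in $L^2$, so $\mathbf Q_{\delta_x}\ll\mathbf P$. The seminorm property (3.2) extends this to every $\mathbf Q_\psi$.

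Thus $Z_t$ has a finite limit $\mathbf Q_\psi$-a.s. On the event $\int_0^\infty I(\psi_t)dt=\infty$, (2.8) would force $Z_t\to\infty$. So this integral is finite, and $\Lambda=0$.

It remains to prove (1.4). Let $O_0$ be multiplication by $f(x/\sqrt t)$, and let $\varphi_s=U_s\psi$. It suffices to show that
$$
\mathbf E\Big|\langle\varphi_t,O_0\varphi_t\rangle-Z_t\int f\,d\mathcal N\Big|\to0.\tag{6.6}
$$
The left-hand side is Lipschitz in $\psi$, uniformly in $t$. We may therefore take $\psi$ finitely supported. Then $\int_0^\infty\mathbf E\|\varphi_s\|_4^4ds<\infty$ by Minkowski's inequality.

Let $O_u=e^{u\mathcal L^*}O_0$. This operator satisfies (2.5) with $H$ replaced by $-H$, and its diagonal entries are bounded by $\|f\|_\infty$. By (2.6), it is bounded on $\ell^4$ uniformly in $u$ and $t$.

The process $M_s=\langle\varphi_s,O_{t-s}\varphi_s\rangle$ is a martingale, with
$$dM_s=2\sqrt\gamma\sum_x\mathrm{Re}\big(\overline{\varphi_s(x)}\,(O_{t-s}\varphi_s)(x)\big)\,dB_s(x).$$
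By Cauchy–Schwarz, uniformly in $t\ge s$,
$$\mathbf E|M_t-M_s|^2+\mathbf E|Z_t-Z_s|^2\le C\int_s^\infty\mathbf E\|\varphi_u\|_4^4\,du .$$
For fixed $s$, the averaged central limit theorem of Section 2.2, applied to the initial vector $\varphi_s$, gives $M_s\to Z_s\int f\,d\mathcal N$ as $t\to\infty$. This convergence holds in $L^1$, since $|M_s|\le\|f\|_\infty Z_s$. Letting $s\to\infty$ proves (6.6). ∎

## Appendix A.

**Lemma A.1.** *On $\mathbb Z^d$, we have $\|g_t\|_4^4\le C\big(\log(2+t)/(1+t)\big)^d$.*

*Proof.* Neumann's addition formula states that $\sum_nJ_n(z)^2e^{in\theta}=J_0(2z\sin(\theta/2))$ ([W44, §11.2]). Parseval's identity and the bound $J_0(z)^2\le C/(1+|z|)$ give $\sum_nJ_n(z)^4\le C\log(2+z)/(1+z)$. Take the product over the coordinates. ∎

**Lemma A.2.** *Let $d\ge3$ and $h\in\ell^2(G)$. Let $\bar h$ be the mean of $h$ if $G$ is a torus, and $\bar h=0$ if $G=\mathbb Z^d$. Then*
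$$\sum_r\frac{|h(r)-\bar h|^2}{(1+|r|)^2}\le C_d\|\nabla h\|^2 .$$

*Proof.* On $\mathbb Z^d$ this is the discrete Hardy inequality; see [RS09]. On the torus, extend $h-\bar h$ periodically. Multiply it by a cutoff that equals one on the central cube, has gradient $O(1/N)$, and is supported on boundedly many periods. The inequality on $\mathbb Z^d$ bounds the left-hand side by $C\|\nabla h\|^2+CN^{-2}\|h-\bar h\|^2$. Poincaré's inequality bounds the second term by $C\|\nabla h\|^2$. ∎
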